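\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ee}{\bm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\title[A short proof of quadratic splitting]{A short proof of quadratic
splitting for a weighted Monge--Amp\`ere equation on
$(0,\infty)^l\times\R^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li, Liu, Ma and Zhang showed that the convex solutions of a weighted
Monge--Amp\`ere boundary problem on the product of an orthant and a
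Euclidean space split off a quadratic form in the Euclidean variables.
We give a short, self-contained proof under the same hypotheses.
A volume count gives a doubling inequality for the potential and its
Legendre transform. The rest of the proof is the maximum principle,
applied to averages of finite differences. It uses no third
derivatives, no limits of rescaled solutions and no elliptic
regularity theory.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the work of J\"orgens, Calabi and Pogorelov
\cite{Jorgens,Calabi,Pogorelov}, the only convex solutions of
$\det D^2u=1$ on $\R^n$ are quadratic. If a domain is invariant under
a subspace of translations, one may ask whether this rigidity
survives along that subspace. Jhaveri and Savin \cite{JS} showed that
it does for transport between half spaces with power densities. Li,
Liu, Ma and Zhang \cite{LLMZ} recently settled the question for the
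equation of Collins, Tong and Yau \cite{CTY} on
$\Omega=(0,\infty)^l\times\R^m$, $l,m\ge1$.

The purpose of this paper is to give an elementary proof of their
theorem. Put $\ee=(1,\ldots,1)^T\in\R^l$. A function belongs to
$C^1_{\loc}(\cl\Omega)$ if it and its gradient have continuous
extensions to $\cl\Omega$.

\begin{theorem}[{\cite[Theorem~1.1]{LLMZ}}]\label{main}
Fix $k>0$. Suppose that
$\Phi\in C^\infty(\Omega)\cap C^1_{\loc}(\cl\Omega)$ is nonnegative,
that $D^2\Phi>0$ in $\Omega$, and that $W=\sum_{i=1}^l\Phi_{x_i}$
satisfies
\begin{equation}\label{equation}
 W>0\quad\text{and}\quad W^k\det D^2\Phi=1\quad\text{in }\Omega,
 \qquad W=0\quad\text{on }\partial\Omega.
\end{equation}
Then
\begin{equation}\label{split}
 \Phi(x,y)=\psi(x)+\frac12(y+Bx+b)^TA(y+Bx+b)
\end{equation}
for some $A=A^T>0$, $b\in\R^m$ and $B\in\R^{m\times l}$ with $B\ee=0$.
The function $\psi=\inf_y\Phi$ is nonnegative, strictly convex and of
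class $C^\infty((0,\infty)^l)\cap C^1_{\loc}([0,\infty)^l)$. It solves
\begin{equation}\label{residual}
 \sum_{i=1}^l\psi_{x_i}>0\quad\text{and}\quad
 \Bigl(\sum_{i=1}^l\psi_{x_i}\Bigr)^k\det D^2\psi=\frac1{\det A}
 \quad\text{in }(0,\infty)^l,
\end{equation}
and $\sum_i\psi_{x_i}$ vanishes on the boundary of the orthant.
Conversely, \eqref{split} solves \eqref{equation} whenever
$\psi,A,B,b$ have these properties.
\end{theorem}

Nothing is assumed about $\Phi$ at infinity, or about its second
derivatives at the boundary.

\subsection{Rigidity on cones and related results}
Equation \eqref{equation} comes from the construction of complete
Calabi--Yau metrics on divisor complements \cite{CTY}. For $l=1$ its
solutions are classified by the Liouville theorem in \cite{JS}, once
the gradient image is known to be a half space. Collins, Firester and
Tong \cite{CFT} used the Brascamp--Lieb inequality to split
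$2$-homogeneous potentials transporting Lebesgue measure between
cones. We refer to \cite{LLMZ} for the literature on Dirichlet and
Neumann problems in a half space.

The only earlier proof of Theorem~\ref{main} that we know is the one
in \cite{LLMZ}. It develops Caffarelli's theory of centered sections
\cite{C92,C96} for extensions of the potential and its conjugate,
proves $C^{1,\alpha}$ estimates for both, and normalizes them by polar
ellipsoids. The Pogorelov, Evans--Krylov and Schauder estimates then
give a smooth limit of rescaled solutions. This limit splits by the
strong maximum principle, and a further comparison carries the
splitting back to $\Phi$.

Our main estimate is of Pogorelov type. Versions of Pogorelov's
estimate along an invariant direction of a transport problem appear in
\cite{JS,CT}. Yuan \cite{Yuan} proved the interior estimate by a mean
value inequality, and Hung, Liu and Trudinger \cite{HLT} obtained
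interior estimates from a maximum principle for three collinear
points. Maximizing a second difference of a transport potential is a
method of Caffarelli \cite{C00}.

\subsection{The proof}
Let $u$ be $\Phi$ minus its tangent plane at the origin, let $v$ be
the Legendre transform of $u$, and let $e$ be a direction in the
Euclidean factor. We keep the overall plan of \cite{LLMZ}: bound
$u_{ee}$, bound a matching second derivative of $v$ by the reciprocal
constant, and use the equality case of the Cauchy--Schwarz inequality.
We also take from \cite{LLMZ} the observation that differences of $u$
and $v$ along invariant directions are subsolutions with a good sign
at the boundary. The bounds themselves are obtained differently, in
three steps.

First, a volume count shows that $u$ and $v$ are doubling functions
(Lemma~\ref{symmetry} and Proposition~\ref{image}). The inequality in
Lemma~\ref{symmetry} is the form of the engulfing property studied by
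Forzani and Maldonado \cite{FM}. For bounded domains it follows from
\cite[Section~3]{JS}, and our proof is a direct version of the packing
argument used there.

Second, we average differences over the step length. Where a slightly
penalized sum of such averages is maximal, the strict concavity of
$\log\det$ makes the second derivative almost constant, in the mean,
along each segment involved. This compares a very short segment with a
long one, and gives a second derivative estimate with almost sharp
constant (Proposition~\ref{estimate}). It is the main new point.
Applied to $v$ and then to $u$, it shows that $u_{ee}$ is bounded.

Third, an exponential barrier, as in Hopf's lemma, shows that
$\sup u_{ee}$ can be read off from the growth of $u$ on the ray
$\{\sigma e:\sigma>0\}$ (Proposition~\ref{ray}). Caffarelli and Li
\cite{CL} used a principle of this kind for periodic data. The
gradients of $u$ on this ray supply the matching directions for $v$,
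and one more application of Proposition~\ref{estimate} ends the proof.

\subsection{Notation}
Set $n=l+m$, $N=n+k$, $E=(\ee,0)\in\R^n$ and
$\cH=\{P\in\R^n:P\cdot E>0\}$. Thus $E\in\Omega\cap\cH$. We write
$X=(x,y)$, $t_+=\max\{t,0\}$, and $|S|$ for the Lebesgue measure of a
set $S$. For any vector $\xi$, not necessarily of unit length,
$f_\xi=Df\cdot\xi$ and $f_{\xi\xi}=\xi^TD^2f\,\xi$. The inverse of
$D^2f$ is $(f^{ij})$, and repeated coordinate indices are summed.

\section{Preliminaries}
Let $\Phi$ satisfy the hypotheses of Theorem~\ref{main}, and put
$u(X)=\Phi(X)-\Phi(0)-D\Phi(0)\cdot X$. Then $u\ge0$, $u(0)=0$ and
$Du(0)=0$. Since $W(0)=0$, we have $u_E=W$ and $u_E^k\det D^2u=1$.
In this section we prove the growth properties of $u$ and its
Legendre transform that the maximum principle will require.

\subsection{A volume estimate}
The map $Du$ is a diffeomorphism from $\Omega$ onto an open subset of
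$\cH$. Let $d\nu=(P\cdot E)^k\,dP$ on $\cH$. For Borel sets
$T\subset\Omega$ and $F\subset\cH$, changes of variables give
\begin{equation}\label{mass}
 \nu(Du(T))=|T|,\qquad
 \nu\bigl((1-t)P+tF\bigr)\ge t^N\nu(F)\quad(P\in\cH,\ 0<t\le1).
\end{equation}
If $X\in\partial\Omega$, then $X+tE\in\Omega$ for $t>0$, and
$u(X+tE)=u(X)+o(t)$ as $t\downarrow0$. Therefore
\begin{equation}\label{interior}
 \text{for $P\in\cH$, every local minimum point of $u(X)-P\cdot X$ on
 $\cl\Omega$ lies in $\Omega$.}
\end{equation}
Write $d(X_1,X_0)=u(X_1)-u(X_0)-Du(X_0)\cdot(X_1-X_0)\ge0$.

\begin{lemma}\label{symmetry}
With $K=12\cdot64^N$, for all $X_0,X_1\in\cl\Omega$,
\[
 d(X_1,X_0)+d(X_0,X_1)\le K\,d(X_1,X_0).
\]
\end{lemma}
\begin{proof}
By continuity we may take $X_0\ne X_1$ in $\Omega$. For this proof
only, move $X_0$ to the origin, subtract the tangent plane of $u$
there, and translate $\cH$ and $\nu$ by $-Du(X_0)$. Properties
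\eqref{mass} and \eqref{interior} are preserved. Now
$0\in\Omega\cap\cH$ and $u\ge u(0)=0$. With $H=u(X_1)>0$, we must show
that $Du(X_1)\cdot X_1\le KH$.

The convex set $S=\{Z\in\cl\Omega:u(Z)\le2H\}$ contains $0$ and $X_1$.
It is compact, because $u$ is convex and positive on a small sphere
about $0$. Consider the open convex set
\[
 Q=\{P\in\cH:P\cdot(Z-X_1)<H\text{ for all }Z\in S\}.
\]
For $P\in Q$, the function $u(Z)-P\cdot(Z-X_1)$ equals $H$ at $X_1$
and exceeds $H$ where $u=2H$. Its minimum over $S$ is therefore a
local minimum on $\cl\Omega$. By \eqref{interior},
$P\in Du(S\cap\Omega)$. Hence $\nu(Q)\le|S|$.

Let $T=\frac12X_1+\frac14S\subset\Omega$ and $X\in T$. By convexity,
$Du(X)\cdot(Z-X)\le2H$ for all $Z\in S$. Since $2X-X_1$ and
$X+\frac14X_1$ belong to $S$, it follows that
\[
 Du(X)\cdot(Z-X_1)\le4H\quad(Z\in S),\qquad
 -4H\le Du(X)\cdot X_1\le8H.
\]
Thus $F=\frac18Du(T)$ lies in $Q\cap\{|P\cdot X_1|\le H\}$, and
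$\nu(F)\ge8^{-N}|T|\ge32^{-N}|S|$ by \eqref{mass}.

The point $P_1=\frac12Du(X_1)$ also lies in $Q$, since
$Du(X_1)\cdot(Z-X_1)\le H$ on $S$. Put $R=P_1\cdot X_1/H>0$. For
integers $0\le j\le R/6$, the sets
\[
 \frac{3j}RP_1+\Bigl(1-\frac{3j}R\Bigr)F
 \subset Q\cap\{|P\cdot X_1-3jH|\le H\}
\]
are disjoint, and each has $\nu$-measure at least $2^{-N}\nu(F)$.
Hence $\frac R6\,64^{-N}|S|\le\nu(Q)\le|S|$, that is, $2R\le K$.
\end{proof}

\subsection{The gradient image and growth}
Define $v(P)=\sup_{X\in\cl\Omega}\{P\cdot X-u(X)\}$. Then
$v\ge v(0)=0$ and
\begin{equation}\label{legendre}
 u(X)+v(Du(X))=X\cdot Du(X)\qquad(X\in\cl\Omega).
\end{equation}
From now on $(f,\cO)$ denotes either $(u,\Omega)$ or $(v,\cH)$. In
both cases $\cO$ is a convex cone.

\begin{proposition}\label{image}
The function $v$ is finite on $\R^n$. The map $Du:\Omega\to\cH$ is a
diffeomorphism with inverse $Dv$, and $\det D^2v=(P\cdot E)^k$ in
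$\cH$. For both pairs $(f,\cO)$, we have $f(X)/|X|\to\infty$ as
$|X|\to\infty$ in $\cl\cO$. Moreover, for $X,Z\in\cl\cO$, $t\ge1$ and
$\delta>0$,
\begin{equation}\label{doubling}
 f(tX)\le t^Kf(X),\qquad
 f(X+Z)\le(1+\delta)f(X)+C_\delta f(Z),
\end{equation}
where $C_\delta>0$ depends only on $\delta$ and $N$.
\end{proposition}
\begin{proof}
For $|\omega|=1$ let $g(t)=d(E+t\omega,E)$, defined while
$E+t\omega\in\Omega$. By Lemma~\ref{symmetry},
\[
 tg'(t)=g(t)+d(E,E+t\omega)\ge(1+1/K)\,g(t).
\]
Since $g(1/2)\ge c>0$ uniformly in $\omega$, we get
$g(t)\ge c\,t^{1+1/K}$ for $t\ge1/2$. So $u$ is superlinear, and the
supremum defining $v(P)$ is attained for every $P\in\R^n$. For
$P\in\cH$ it is attained in $\Omega$, by \eqref{interior}. Thus
$Du(\Omega)=\cH$, and the formulas for $Dv$ and $\det D^2v$ follow
from \eqref{legendre} and the equation. For $0\ne P\in\cl\cH$ and
$t>0$, the point $t(E+P/|P|)\in\cl\Omega$ gives $v(P)\ge t|P|-C(t)$.
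Hence $v$ is superlinear on $\cl\cH$.

For $X\in\Omega$ and $P=Du(X)$ we have $d(X,0)=u(X)$ and
$d(0,X)=v(P)$. By Lemma~\ref{symmetry} and \eqref{legendre},
$X\cdot P\le K\min\{u(X),v(P)\}$. This says that $X\cdot Df\le Kf$ in
$\cO$ for both pairs. Integration along rays and continuity give the
first inequality in \eqref{doubling}. For $0<s<1$, convexity then
gives
\[
 f(X+Z)\le(1-s)f\Bigl(\frac X{1-s}\Bigr)+sf\Bigl(\frac Zs\Bigr)
 \le(1-s)^{1-K}f(X)+s^{1-K}f(Z).
\]
Taking $s$ small proves the second.
\end{proof}

Since $D^2v(Du(X))=(D^2u(X))^{-1}$, the Cauchy--Schwarz inequality
reads
\begin{equation}\label{cs}
 (\xi\cdot\eta)^2\le u_{\xi\xi}(X)\,u^{ij}(X)\eta_i\eta_j
 =u_{\xi\xi}(X)\,v_{\eta\eta}(Du(X)).
\end{equation}

\section{Averaged differences and directional estimates}
We first set up a maximum principle that applies equally to $u$ and
$v$. We use it to estimate second derivatives in invariant directions,
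and then to identify their supremum for $u$.

\subsection{The maximum principle}
Call $\xi\ne0$ an \emph{invariant direction} for $f$ if
$\pm\xi\in\cl\cO$. This means $\xi\in\{0\}\times\R^m$ for $u$, and
$\xi\cdot E=0$ for $v$. Translation by $\xi$ preserves $\cO$ and the
equation for $f$. Define
\[
 M_\xi(X)=\int_0^1\bigl[f(X+t\xi)-f(X)\bigr]\,dt,\qquad
 \rho(X)=f(X)-E\cdot X.
\]
These functions are continuous on $\cl\cO$ and smooth in $\cO$. We
have $\rho\le f$, and $C_0=\sup_{\cl\cO}(f-2\rho)\ge0$ is finite
because $f$ is superlinear. The linearized operators are
\[
 L=u^{ij}\partial_{ij}+\frac k{u_E}\,\partial_E\quad\text{for }u,
 \qquad L=v^{ij}\partial_{ij}\quad\text{for }v.
\]
Throughout, $\Lambda$ denotes an affine function of the last $m$
coordinates only, so that $L\Lambda=0$. Finally, let
$\phi(z)=z-1-\log z$ for $z>0$. This function is convex and
nonnegative, and vanishes only at $z=1$.

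\begin{lemma}\label{subsolution}
In $\cO$ we have $L\rho\le N$ and, for every invariant direction
$\xi$,
\[
 LM_\xi(X)\ge\int_0^1
 \phi\Bigl(\frac{f_{\xi\xi}(X+t\xi)}{f_{\xi\xi}(X)}\Bigr)\,dt\ge0.
\]
\end{lemma}
\begin{proof}
Directly, $L\rho=N-k|E|^2/u_E$ for $u$, and $L\rho=n$ for $v$. Fix
$t$, and let $z_1,\ldots,z_n>0$ be the eigenvalues of
$(D^2f(X))^{-1}D^2f(X+t\xi)$. Put $z_0=u_E(X+t\xi)/u_E(X)$ if $f=u$,
and $z_0=1$ if $f=v$. The equation gives $z_0^kz_1\cdots z_n=1$, so
\[
 L\bigl[f(\cdot+t\xi)-f\bigr](X)=k(z_0-1)+\sum_{i=1}^n(z_i-1)
 =k\phi(z_0)+\sum_{i=1}^n\phi(z_i).
\]
The ratio $z=f_{\xi\xi}(X+t\xi)/f_{\xi\xi}(X)$ lies between the least
and the greatest of $z_1,\ldots,z_n$. Hence the right side is at least
$\phi(z)$. Now integrate in $t$.
\end{proof}

\begin{lemma}\label{maximum}
Let $\Psi=\sum_{j=1}^Jc_jM_{\xi_j}-c_0\rho+\Lambda$, where the $\xi_j$
are invariant directions, $c_j\ge0$ and $c_0>0$. Then $\Psi$ attains
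its maximum over $\cl\cO$, and every maximum point lies in $\cO$.
\end{lemma}
\begin{proof}
By \eqref{doubling}, $M_\xi\le\delta f+C_\delta f(\xi)$ for every
$\delta>0$. Also $\rho\ge(f-C_0)/2$. Thus $\Psi\to-\infty$ at
infinity, and the maximum is attained.

Let $X\in\partial\cO$. We claim that there is a nonzero
$\omega\in[0,\infty)^l\times\{0\}$ such that $f$ is nondecreasing in
the direction $\omega$ throughout $\cl\cO$, and
$f(X+t\omega)=f(X)+o(t)$ as $t\downarrow0$. For $u$, take $\omega=E$.
For $v$, write $P$ for the boundary point. Recall that the
subdifferential $\partial v(P)$ is the set of maximizers in the
definition of $v(P)$, and that the one-sided derivative of $v$ at $P$
along $\omega$ is $\max_{Z\in\partial v(P)}Z\cdot\omega$
\cite[Theorems~23.4 and~23.5]{Rockafellar}. The convex set
$\partial v(P)\subset\cl\Omega$ misses $\Omega$, because
$P\notin Du(\Omega)$. Hence some coordinate $x_i$ vanishes on all of
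it; otherwise an average of $l$ of its points would lie in $\Omega$.
Let $\omega$ be the $i$th coordinate vector. The derivative at $P$ is
then zero, and $v$ is nondecreasing along $\omega$ since $x_i\ge0$ on
$\cl\Omega$. This proves the claim.

By the claim, $M_{\xi_j}(X+t\omega)\ge M_{\xi_j}(X)-o(t)$. Since
$\Lambda$ is constant along $\omega$,
\[
 \Psi(X+t\omega)\ge\Psi(X)+c_0t\,E\cdot\omega-o(t).
\]
As $X+t\omega\in\cl\cO$ and $E\cdot\omega>0$, the point $X$ is not a
maximum point.
\end{proof}

\subsection{Second derivative estimates}
Taylor's formula gives, in $\cO$,
\begin{equation}\label{taylor}
 M_\xi(X)=\frac12f_\xi(X)
 +\frac12\int_0^1(1-t)^2f_{\xi\xi}(X+t\xi)\,dt.
\end{equation}
For $0<\tau\le1$ we therefore have two weighted means of
$f_{\xi\xi}$, over a short segment and over a long one:
\begin{align}
 w_\tau(X)&=\frac3{\tau^2}\bigl(M_{\tau\xi}+M_{-\tau\xi}\bigr)(X)
 =\int_{-1}^1\frac32(1-|t|)^2f_{\xi\xi}(X+t\tau\xi)\,dt,
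 \label{short}\\
 \bar w(X)&=6\bigl[f(X+\xi)-f(X)\bigr]-12M_\xi(X)
 =\int_0^16t(1-t)f_{\xi\xi}(X+t\xi)\,dt.\label{long}
\end{align}
Both weights have integral one and are bounded by $3/2$.

\begin{proposition}\label{estimate}
For each $\epsilon\in(0,1]$ there is
$\delta=\delta(\epsilon,N)\in(0,\frac1{24}]$ with the following
property. If $\xi$ is an invariant direction and
\begin{equation}\label{hypothesis}
 f(X+\xi)-f(X)\le\Lambda(X)+\delta f(X)\qquad\text{for all }X\in\cO,
\end{equation}
then
\[
 f_{\xi\xi}\le(1+\epsilon)(6\Lambda-12M_\xi)+f+C_0
 \qquad\text{in }\cO.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{maximum}, the function
\[
 \Psi=w_\tau+(1+\epsilon)(12M_\xi-6\Lambda)-24\delta\rho
\]
has a maximum point $X^*\in\cO$. There $L\Psi\le0$. By Jensen's
inequality and Lemma~\ref{subsolution}, at $X^*$,
\[
 \phi\Bigl(\frac{w_\tau}{f_{\xi\xi}}\Bigr)
 +\phi\Bigl(\frac{\bar w}{f_{\xi\xi}}\Bigr)
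 \le\frac32\bigl(LM_{\tau\xi}+LM_{-\tau\xi}+LM_\xi\bigr)
 \le Lw_\tau+12LM_\xi\le24N\delta.
\]
If $\delta$ is small in terms of $\epsilon$ and $N$, both ratios are
so close to one that $w_\tau(X^*)\le(1+\epsilon)\bar w(X^*)$. By
\eqref{long} and \eqref{hypothesis}, again at $X^*$,
\[
 \Psi\le6(1+\epsilon)\bigl[f(\cdot+\xi)-f-\Lambda\bigr]-24\delta\rho
 \le12\delta(f-2\rho)\le C_0.
\]
Hence $\Psi\le C_0$ everywhere. Use $24\delta\rho\le f$, and let
$\tau\to0$ at a fixed point of $\cO$.
\end{proof}

If $e$ is an invariant direction for $u$, then
$\sigma e\in\partial\Omega$ for all $\sigma\in\R$. The boundary
condition and \eqref{legendre} show that $\zeta_\sigma=Du(\sigma e)$
satisfies
\begin{equation}\label{zeta}
 \zeta_\sigma\cdot E=0,\qquad
 u(\sigma e)+v(\zeta_\sigma)=\sigma\,e\cdot\zeta_\sigma.
\end{equation}
So $\zeta_\sigma$ is an invariant direction for $v$ unless it is zero.

\begin{corollary}\label{bounded}
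If $e$ is an invariant direction for $u$, then
$\sup_\Omega u_{ee}<\infty$.
\end{corollary}
\begin{proof}
Take $\epsilon=1$. By \eqref{doubling}, condition \eqref{hypothesis}
holds with the constant function $\Lambda=C_\delta f(\xi)$. Since
$M_\xi\ge-f$, we obtain
\begin{equation}\label{rough}
 f_{\xi\xi}(X)\le C\bigl(1+f(X)+f(\xi)\bigr),
\end{equation}
with $C$ independent of $X$ and $\xi$. Apply this to $v$ at the point
$E$, with $\xi=\zeta_\sigma$ and $\sigma\ge1$. Since $D^2v(E)>0$,
\eqref{zeta} gives $|\zeta_\sigma|^2\le C(1+\sigma|\zeta_\sigma|)$.
Thus $|\zeta_\sigma|\le C\sigma$, and $u(\sigma e)\le C\sigma^2$ by
\eqref{zeta}. Now \eqref{rough} for $u$, with $\xi=\sigma e$, gives
$\sigma^2u_{ee}(X)\le C(1+u(X)+\sigma^2)$. Divide by $\sigma^2$ and
let $\sigma\to\infty$.
\end{proof}

\subsection{Growth along a ray}
By Corollary~\ref{bounded}, an invariant direction $e$ for $u$ can be
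scaled so that $\sup_\Omega u_{ee}=1$. Taylor's formula and continuity
then give
\begin{equation}\label{upper}
 u(X+\sigma e)\le u(X)+\sigma u_e(X)+\frac{\sigma^2}2
 \qquad(X\in\cl\Omega,\ \sigma\in\R).
\end{equation}
In particular $u(\sigma e)\le\sigma^2/2$. We show that this bound is
sharp at infinity.

\begin{proposition}\label{ray}
If $e$ is an invariant direction for $u$ and $\sup_\Omega u_{ee}=1$,
then $\limsup_{\sigma\to+\infty}u(\sigma e)/\sigma^2=1/2$.
\end{proposition}
\begin{proof}
Suppose not. Then there are $\delta>0$ and $a<1$ such that
$(1+\delta)u(\sigma e)\le a\sigma^2/2+C$ for all $\sigma\ge0$. Let
$X\in\cl\Omega$ with $q=u_e(X)\ge0$. By \eqref{upper},
$0\le u(X-qe)\le u(X)-q^2/2$. Applying \eqref{doubling} to
$X=qe+(X-qe)$, we find
\[
 \frac{q^2}2\le u(X)
 \le\frac{aq^2}2+C+C_\delta\Bigl(u(X)-\frac{q^2}2\Bigr).
\]
Thus, with $\alpha=1+(1-a)/C_\delta>1$,
\begin{equation}\label{gap}
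 \frac\alpha2(u_e)_+^2\le u+C\qquad\text{on }\cl\Omega.
\end{equation}
We shall deduce that $\sup u_{ee}<1$.

\smallskip\noindent\emph{The barrier.}
For $0<\tau\le1$, let $w=w_\tau$ be given by \eqref{short} with $f=u$
and $\xi=e$, and put $h=\frac2\tau M_{\tau e}$. By \eqref{taylor},
\eqref{short} and continuity, $w\le1$ and $u_e\le h\le u_e+1$ on
$\cl\Omega$. In $\Omega$ we have
$h_e=2\int_0^1(1-t)u_{ee}(X+t\tau e)\,dt$. Since $0<u_{ee}\le1$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{slope}
 (1-h_e)^2\le4\int_0^1(1-t)^2\bigl(1-u_{ee}(X+t\tau e)\bigr)\,dt
 \le3(1-w).
\end{equation}
Fix $1<\beta<\beta'<\alpha$. For $R\ge1$ set
\[
 \Theta=\frac\beta2(h+R)_+^2-\rho,\qquad\lambda=\frac{2N}{R^2}.
\]
We have $\beta(h+R)_+^2\le\beta'(u_e)_+^2+CR^2$. By \eqref{gap} and
the superlinearity of $u$,
\[
 \Theta\le CR^2-\Bigl(1-\frac{\beta'}\alpha\Bigr)u+E\cdot X
 \le C'R^2-|X|,
\]
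with $C'$ independent of $R$ and $\tau$. So $\exp(\lambda\Theta)$
tends to zero at infinity and is at most $C_1=\exp(2NC')$. Define
$\gamma>0$, independent of $R$ and $\tau$, by
$3\gamma C_1=(1-1/\beta)^2$. We claim that
\begin{equation}\label{barrier}
 w+\gamma\exp(\lambda\Theta)\le1\qquad\text{on }\cl\Omega.
\end{equation}

\smallskip\noindent\emph{Comparison.}
If \eqref{barrier} fails, its left side attains a maximum greater than
one at some $X^*\in\cl\Omega$. In the definition of $\Theta$, replace
the convex function $z\mapsto\frac\beta2(z+R)_+^2$ by its tangent line
at $z=h(X^*)$. This gives
\[
 \Theta^*=\kappa h-\rho+\text{const}\le\Theta,\qquad
 \kappa=\beta\bigl(h(X^*)+R\bigr)_+\ge0,
\]
with equality at $X^*$. Hence $X^*$ also maximizes
$w+\gamma\exp(\lambda\Theta^*)$. Replacing the exponential by its
tangent line in the same way, we see that $X^*$ maximizes
$w+c\,\Theta^*$ for some $c>0$. By Lemma~\ref{maximum},
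$X^*\in\Omega$.

At $X^*$ we have $1-w<\gamma C_1$, so $h_e\ge1/\beta$ by
\eqref{slope}. Since $E\cdot e=0$, it follows that
$\Theta^*_e=\kappa h_e-u_e\ge h+R-u_e\ge R$. By \eqref{cs},
$u^{ij}\Theta^*_i\Theta^*_j\ge R^2$. Lemma~\ref{subsolution} gives
$Lw\ge0$ and $L\Theta^*\ge-N$. Therefore, at $X^*$,
\[
 L\bigl(w+\gamma\exp(\lambda\Theta^*)\bigr)
 \ge\gamma\lambda\exp(\lambda\Theta^*)\,(-N+\lambda R^2)>0.
\]
This is impossible at an interior maximum, and \eqref{barrier}
follows.

In particular $w_\tau+\gamma\exp(-2N\rho/R^2)\le1$. At a fixed point
of $\Omega$, let $R\to\infty$ and $\tau\to0$. We get
$u_{ee}\le1-\gamma$ in $\Omega$, a contradiction.
\end{proof}

\section{Dual comparison and quadratic splitting}
We now apply Proposition~\ref{estimate} to $v$, with $\epsilon$ small,
in the directions $\zeta_\sigma$. This gives the splitting one
Euclidean direction at a time.

\begin{theorem}\label{column}
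For every $e\in\{0\}\times\R^m$, the vector $D^2u(X)\,e$ is
independent of $X\in\Omega$ and orthogonal to $E$.
\end{theorem}
\begin{proof}
We may assume that $e\ne0$ and $\sup u_{ee}=1$. Set
\[
 G(P)=v(P)-\frac12(e\cdot P)^2.
\]
By \eqref{cs}, $G$ is convex on $\cl\cH$. Also $0\le G\le v$, since
$v(P)\ge\sigma\,e\cdot P-\sigma^2/2$ for all $\sigma\in\R$ by
\eqref{upper}.

\smallskip\noindent\emph{Choice of directions.}
By \eqref{zeta},
\[
 G(\zeta_\sigma)+\frac12(e\cdot\zeta_\sigma-\sigma)^2
 =\frac{\sigma^2}2-u(\sigma e).
\]
By Proposition~\ref{ray}, the right side is $o(\sigma^2)$ along some
sequence $\sigma_j\to+\infty$. Write $\zeta_j=\zeta_{\sigma_j}$ and
$\eta_j=\zeta_j/\sigma_j$. Then
\begin{equation}\label{directions}
 \eta_j\cdot E=0,\qquad e\cdot\eta_j\to1,\qquad
 G(\zeta_j)=o(\sigma_j^2).
\end{equation}

\smallskip\noindent\emph{The sharp bound for $v$.}
Fix $\epsilon\in(0,1]$ and take $\delta$ from
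Proposition~\ref{estimate}. Put $\theta=2^{-K}\delta<1/2$ and, for
large $j$, let $\xi=\theta\zeta_j$ and $a=e\cdot\xi$. For $P\in\cH$
write $P+\xi=(1-2\theta)P+\theta(2P)+\theta\zeta_j$. By convexity and
\eqref{doubling},
\[
 G(P+\xi)-G(P)\le\theta v(2P)+\theta G(\zeta_j)
 \le\delta v(P)+G(\zeta_j).
\]
So \eqref{hypothesis} holds for $v$ with
$\Lambda(P)=a\,e\cdot P+a^2/2+G(\zeta_j)$. On the other hand, $G\ge0$
gives $M_\xi(P)\ge\frac a2\,e\cdot P+a^2/6-G(P)$.
Proposition~\ref{estimate} now yields
\[
 v_{\xi\xi}(P)\le(1+\epsilon)\bigl(a^2+6G(\zeta_j)+12G(P)\bigr)
 +v(P)+C_0.
\]
Divide by $\theta^2\sigma_j^2$, let $j\to\infty$ using
\eqref{directions}, and then let $\epsilon\to0$. We obtain
\begin{equation}\label{sharp}
 \limsup_{j\to\infty}v_{\eta_j\eta_j}(P)\le1
 \qquad\text{for every }P\in\cH.
\end{equation}

\smallskip\noindent\emph{The equality case.}
Fix $X\in\Omega$ and write $U=D^2u(X)$. Then
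\[
 0\le(\eta_j-Ue)^TU^{-1}(\eta_j-Ue)
 =v_{\eta_j\eta_j}(Du(X))-2\,e\cdot\eta_j+u_{ee}(X).
\]
By \eqref{directions} and \eqref{sharp}, the upper limit of the right
side is at most zero. Hence $\eta_j\to D^2u(X)\,e$. The vectors
$\eta_j$ do not depend on $X$ and are orthogonal to $E$, so the same
is true of their limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
What remains is linear algebra, as in \cite{LLMZ}. Since
$D^2\Phi=D^2u$, Theorem~\ref{column} shows that $D_y\Phi$ is affine
and constant in the direction $E$. With $A=D^2_{yy}\Phi>0$ we can
therefore write $D_y\Phi=A(y+Bx+b)$, where $B\ee=0$. Integration in
$y$ gives \eqref{split} with
\[
 \psi(x)=\Phi(x,-Bx-b)=\min_y\Phi(x,y).
\]
This formula shows that $\psi$ is nonnegative and has the stated
regularity.

For any function of the form \eqref{split} with $B\ee=0$,
\[
 W=\sum_{i=1}^l\psi_{x_i},\qquad
 D^2\Phi=\begin{pmatrix}I&0\\B&I\end{pmatrix}^{\!T}
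 \begin{pmatrix}D^2\psi&0\\0&A\end{pmatrix}
 \begin{pmatrix}I&0\\B&I\end{pmatrix}.
\]
Thus $D^2\Phi>0$ exactly when $D^2\psi>0$, and
$\det D^2\Phi=\det A\,\det D^2\psi$. So \eqref{equation} is equivalent
to \eqref{residual} together with its boundary condition. This proves
the remaining assertions about $\psi$. It also proves the converse,
since \eqref{split} inherits nonnegativity and regularity from $\psi$.
\end{proof}

\end{document}
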